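# The exact phase diagram of a quantum particle in a long-range random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in $N$ dimensions, subject to a harmonic potential and a Gaussian random potential with long-range correlations. Its large-$N$ phase diagram was obtained by Goldschmidt from a replica ansatz and a numerical solution. We solve the model rigorously, for every mass and every temperature $T\ge0$. One Dyson equation, whose solution we prove to be unique, gives the free energy in both phases and the ground-state energy. There is a single transition line, of third order throughout, which ends at a quantum critical point. In the glass the mean-square displacement depends on neither $T$ nor $\hbar$. For power-law correlations we also obtain the distribution of the distance between two replicas, which shows continuous replica-symmetry breaking.

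## I. Introduction

A particle in a random potential is one of the simplest systems in which glassy order competes with tunneling. In the limit of many dimensions the classical model has a phase with replica-symmetry breaking (RSB) [1,2]. Fyodorov and Sommers [3] found the convexity condition on the disorder correlations under which the breaking is continuous.

Goldschmidt [4,5] treated the quantum model by the replica method. He assumed that the order parameters are invariant under translations of imaginary time, and that those connecting different replicas are static. He found a glass phase in which the mean-square displacement is locked, and located its boundary numerically. Giamarchi and Le Doussal [6] obtained similar equations, closed by a marginality condition, for quantum elastic systems. These calculations exhibit a saddle point, but do not show that it is unique or that it gives the true free energy. The issue is a real one: in the quantum spherical $p$-spin model several solutions coexist and the transition becomes first order [7].

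Rigorous results are available for the classical particle and classical manifolds [8,9]. For spin glasses in a transverse field there are Parisi formulas [10,11], which contain an additional optimization over kernels in imaginary time. Manai and Warzel [12] determined the transition line after adding a counterterm that removes this optimization, and bounded the glass phase of the unmodified model.

In this paper we solve the long-range model of Ref. [5] with no ansatz and no counterterm. The equations are those of the replica method. What is new is the proof that they are exact and uniquely solvable, and the resulting determination of the phase diagram down to $T=0$.

The argument has three steps. Positivity of spectral functions forces the true propagator to satisfy a Dyson equation and a stability inequality (Sec. III). Among all such propagators the proposed solution has the least kinetic energy (Sec. IV). Integrating over the mass and comparing with Guerra's bound [13] for the *classical* particle then turns this inequality into an equality (Sec. V).

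## II. Basic definitions

With $\kappa=m/\hbar^2$, the Hamiltonian on $L^2(\mathbb R^N)$ is

$$H=-\frac{\nabla^2}{2\kappa}+\frac\mu2x^2+V(x),\qquad \kappa,\mu>0 .\tag{2.1}$$

We write $\mathbb E$ for the disorder average, $\langle\cdot\rangle$ for the thermal average, and $\beta=1/T$. The potential is centered Gaussian, with $V(0)=0$ and

$$\mathbb E\,[V(x)-V(y)]^2=2Nf(|x-y|^2/N),\qquad f(0)=0 .\tag{2.2}$$

Put $w=-f''$ and $\ell=w^{-1/2}$. We assume:

**(A)** $f'(y)=\int e^{-sy}\eta(ds)$, where $\eta\ne0$ is a positive measure on $(0,\infty)$ with all moments finite.

**(B)** $\ell$ is concave.

By (A), $V$ is smooth and grows more slowly than $x^2$, and $w$ decreases strictly to zero. Condition (B) is the criterion of Ref. [3]. Both hold for

$$f'(y)=\tfrac g2(a_0+y)^{-\gamma},\qquad g,a_0>0,\quad 0<\gamma\le1 .\tag{2.3}$$

The long-range case of Ref. [5] is $\gamma=1/2$. The quantities of interest are

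$$F_N=-\frac TN\,\mathbb E\ln{\rm Tr}\,e^{-\beta H},\qquad X_N=\frac1N\mathbb E\langle x^2\rangle=2\,\partial_\mu F_N .$$

At $T=0$ they refer to the ground state.

Frequencies $\omega$ run over $2\pi T\mathbb Z$, and times over a circle of length $\beta$. At $T=0$ we replace $T\sum_\omega$ by $\int d\omega/2\pi$ and the circle by the line. A *propagator* is an even, continuous, integrable function $G(\tau)=T\sum_\omega G_\omega e^{-i\omega\tau}$ with $G(\tau)\ge0$ and $G_\omega>0$. We associate with it

$$M=1/G_{\omega=0},\qquad b=2G(\tau=0),\qquad D(\tau)=b-2G(\tau)\in[0,b],$$

$$\Sigma_\omega[G]=2\int d\tau\,(1-\cos\omega\tau)\,[f'(D(\tau))-f'(b)]\ \ge0 .\tag{2.4}$$

The equation that solves the model is

$$\frac1{G_\omega}=\kappa\omega^2+M+\Sigma_\omega[G],\qquad M=\max\{\mu,\,2\sqrt{w(b)}\}.\tag{2.5}$$

Define $b_c$ by $4w(b_c)=\mu^2$, with $b_c=0$ if $4w(0)\le\mu^2$. Let

$$\bar b=\max(b,b_c),\qquad T_{cl}=\tfrac12\mu b_c,\qquad K_\omega=\kappa\omega^2+\mu .$$

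With $F_0=T\ln[2\sinh(\frac\beta2\sqrt{\mu/\kappa})]$, set

$$F=F_0+\frac T2\sum_\omega\big[K_\omega G_\omega-1-\ln(K_\omega G_\omega)\big]+U,\tag{2.6}$$

$$U=\frac\mu4(\bar b-b)-\frac{f'(\bar b)}\mu-\int_b^{\bar b}\!\sqrt{w(y)}\,dy+\frac12\int d\tau\,[f(D)-f(b)+2f'(b)G(\tau)] .$$

We prove the following statements under (A) and (B).

**1. Free energy.** For all $T\ge0$ and $\kappa>0$, exactly one propagator solves (2.5). With this solution, as $N\to\infty$,

$$F_N\to F,\qquad X_N\to X=\frac{\bar b}2+\frac{2f'(\bar b)}{\mu^2}.\tag{2.7}$$

**2. Phase diagram.** For $T\ge T_{cl}$ one always has $b>b_c$. For $0\le T<T_{cl}$ there is a number $\kappa_c(T)\in(0,\infty)$ such that $b<b_c$ exactly when $\kappa>\kappa_c(T)$. This region is the glass. The function $\kappa_c$ is continuous, diverges at $T_{cl}$, and obeys

$$\kappa_c(0)\le\frac{64}{9\pi^2\mu b_c^2}.\tag{2.8}$$

In the glass, $X$ equals the constant $X_c=b_c/2+2f'(b_c)/\mu^2$. As $\kappa\uparrow\kappa_c(T)$, the difference $X-X_c$ lies between two positive multiples of $(\kappa_c-\kappa)^2$, also at $T=0$.

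**3. Replica-symmetry breaking.** Take (2.3) with $\gamma<1$, and $T>0$. Let $x,x'$ be independent thermal positions in the same sample, and $\Delta=|x-x'|^2/N$. The averaged law of $\Delta$ converges to the law on $[b,\bar b]$ with

$${\rm Prob}(\Delta>y)=T\ell'(y),\qquad b\le y<\bar b .\tag{2.9}$$

Outside the glass this is a single atom. In the glass it has two atoms and a positive density between them.

## III. The large-$N$ limit

In this section $T>0$, and only (A) is needed. We use the Feynman–Kac measure on closed paths, and write $A_\omega=\beta^{-1/2}\int e^{i\omega\tau}A(\tau)\,d\tau$ for any observable $A$.

In Appendix A we attach weak auxiliary oscillators to the particle by translation-invariant springs. The resulting Hamiltonian $\tilde H$ has free energy $\tilde F_N=F_N+o(1)$, after subtraction of a constant. Its action for $x$ has $K_\omega$ replaced by $K_\omega+o(1)$. We show there that every sequence of dimensions has a subsequence along which, for $\omega\neq0$,

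$$\frac{x_{-\omega}\cdot x(\tau)}N\to\frac{G_\omega e^{-i\omega\tau}}{\sqrt\beta},\qquad \frac{|x(\tau)-x(\tau')|^2}N\to D(\tau-\tau').\tag{3.1}$$

Here the $G_\omega$ are nonrandom, $D(\tau)=2T\sum_{\omega\ne0}G_\omega(1-\cos\omega\tau)$, and convergence holds in every $L^p$. Averages in this section refer to $\tilde H$, and we pass to further subsequences when needed.

Let $E_n$ be the levels of $\tilde H$ and $P_n$ their Boltzmann probabilities. For a real function $A$ of the coordinates, the measure

$$\rho_A=\sum_{E_n\ne E_{n'}}|A_{nn'}|^2(E_n-E_{n'})(P_{n'}-P_n)\,\delta_{(E_n-E_{n'})^2}$$

is positive and has mass $\langle[A,[\tilde H,A]]\rangle$. Inserting eigenstates gives

$$\langle|A_\omega|^2\rangle=\int\frac{\rho_A(dt)}{\omega^2+t}\quad(\omega\ne0),\qquad \langle A_0^2\rangle-\langle A_0\rangle^2\ge\int\frac{\rho_A(dt)}t .\tag{3.2}$$

For $A=e\cdot x$ the mass is $e^2/\kappa$, so that $\langle|e\cdot x_\omega|^2\rangle\le e^2/\kappa\omega^2$. This is an infrared bound of the type of Ref. [14]. Choosing for $e$ a point of a second, independent path $x'$ in the same sample, we find

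$$x_{-\omega}\cdot x'(\tau')/N\to0\quad\text{in }L^2,\qquad\omega\ne0 .\tag{3.3}$$

Together with (3.1), this justifies the static ansatz.

Next we use the statistical tilt symmetry [15]. A term $-h\cdot x$ in the Hamiltonian can be removed by a translation, and so lowers the total averaged free energy by exactly $h^2/2\mu$. Hence $\mathbb E[\langle x_0^2\rangle-\langle x_0\rangle^2]=N/\mu$.

Let $\rho_N$ be the average of $\rho_{x^i}$ over the components $i$ and the disorder. It has mass $1/\kappa$ and satisfies $\int\rho_N(dt)/t\le1/\mu$. For a vague limit $\rho$ we therefore have

$$G_\omega=\mathcal G(\omega^2)\quad(\omega\ne0),\qquad \mathcal G(z)=\int\frac{\rho(dt)}{z+t},\qquad\mathcal G(0)\le\frac1\mu .\tag{3.4}$$

We *define* the zero mode of $G$ to be $1/M=\mathcal G(0)$.

Let $G^N_\omega=\mathbb E\langle|x_\omega|^2\rangle/N$. The identity $\nabla=-\kappa[\tilde H,x]$ expresses the kinetic energy through $\rho_N$, and gives

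$$\partial_\kappa\tilde F_N=-\frac T2\sum_\omega\int\frac{t\,\rho_N(dt)}{\omega^2+t}=-\frac T2\sum_\omega\Big(\frac1\kappa-\omega^2G^N_\omega\Big).\tag{3.5}$$

Every term of the last sum is nonnegative.

We now integrate by parts, first in the mode $x_{-\omega}$ and then in $V$. Put $y=x(\tau)-x(\tau')$ and $y'=x(\tau)-x'(\tau')$. For $\omega\ne0$ the result is

$$1=(K_\omega+o(1))G^N_\omega+\frac2{N\sqrt\beta}\iint d\tau\,d\tau'e^{i\omega\tau}\,\mathbb E\big\langle x_{-\omega}\cdot\big[f'(y^2/N)\,y-f'(y'^2/N)\,y'\big]\big\rangle .$$

By (3.1) and (3.3), the limit is

$$G_\omega\Big[\kappa\omega^2+\mu-2\beta\lim\mathbb E\langle f'(\Delta)\rangle+2\int(1-\cos\omega\tau)f'(D)\,d\tau\Big]=1 .$$

In particular $\rho\neq0$. For some constant $\nu$ we thus have

$$G_\omega\,[\kappa\omega^2+\nu+\Sigma_\omega[G]]=1,\qquad\omega\ne0 .\tag{3.6}$$

To identify $\nu$ we continue (3.6) analytically. Summing (3.4) over frequencies gives, for $0\le\tau\le\beta$,

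$$G(\tau)=\int\rho(dt)\,\frac{\cosh[\sqrt t(\beta/2-\tau)]}{2\sqrt t\,\sinh(\beta\sqrt t/2)}=\int e^{-\Omega\tau}\sigma(d\Omega).$$

Here $\sigma$ is a finite positive measure, carried by the points $\Omega=\pm\sqrt t\neq0$. So $G$ is a propagator. By (A),

$$2[f'(b-2G)-f'(b)]=\sum_{k\ge1}\phi_kG^k,\qquad\phi_k\ge0,\quad\phi_1=4w(b).$$

With $\sigma_1=\sum_k\phi_k\sigma^{*k}$, it follows that $\Sigma_\omega=\mathcal S(\omega^2)$ for $\omega\ne0$, where

$$\mathcal S(z)=\int\frac{1-e^{-\beta\Omega}}\Omega\,\frac z{z+\Omega^2}\,\sigma_1(d\Omega).\tag{3.7}$$

The integrand is read as $\beta$ at $\Omega=0$. The term $k=1$ contributes $4w(b)[\mathcal G(0)-\mathcal G(z)]$.

Consider $\mathcal G(z)[\kappa z+\nu+\mathcal S(z)]-1$ at $z=\zeta^2$. It is analytic and $O(|\zeta|^2)$ for ${\rm Re}\,\zeta\ge1$, and it vanishes at the Matsubara frequencies in that region. The zeros of a nonzero bounded analytic function in a half-plane cannot contain a real arithmetic progression, by the Blaschke condition. Hence

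$$\mathcal G(z)\,[\kappa z+\nu+\mathcal S(z)]=1\qquad\text{for all }z\notin(-\infty,0].\tag{3.8}$$

Suppose $\rho$ had an atom at $t_0>0$. Since $\sigma_1\ge\phi_1\sigma$, both factors in (3.8) would diverge like $1/\delta$ at $z=-t_0+i\delta$, which is impossible. So $\sigma$ has no atoms, and neither does $\sigma_1$. Therefore $\mathcal S(0+)=0$, and (3.8) gives $\nu=M$.

Keeping only the term $k=1$ in $\mathcal S$, we have for $z>0$

$$\frac M{\mathcal G(z)}\,[\mathcal G(0)-\mathcal G(z)]=\frac1{\mathcal G(z)}-M\ \ge\ 4w(b)\,[\mathcal G(0)-\mathcal G(z)].$$

Dividing by the bracket and letting $z\to0$ gives $M^2\ge4w(b)$. Every limiting propagator thus satisfies

$$\frac1{G_\omega}=\kappa\omega^2+M+\Sigma_\omega[G],\qquad M\ge\max\{\mu,\,2\sqrt{w(b)}\}.\tag{3.9}$$

This differs from (2.5) only by the inequality.

## IV. The stationarity conditions and their exact solution

We first construct a solution of (2.5) for $T>0$. Consider the even sequences $0\le G_\omega\le1/K_\omega$ for which $G(\tau)$ is nonnegative and nonincreasing on $[0,\beta/2]$. They form a compact convex subset of $\ell^1$. Map $G$ to

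$$\big[\kappa\omega^2+\max\{\mu,2\sqrt{w(b)}\}+\Sigma_\omega[G]\big]^{-1}.$$

In the time domain the image is $\sum_{n\ge0}R*(\Phi*R)^{*n}$, where

$$\Phi=2[f'(D)-f'(b)],\qquad 1/R_\omega=\kappa\omega^2+\max\{\mu,2\sqrt{w(b)}\}+\textstyle\int\Phi\,d\tau .$$

Convolution preserves the class of nonnegative, even, nonincreasing functions on the circle. The map is therefore a continuous self-map, and Schauder's theorem gives a solution. It has $G(\tau)>0$. A solution at $T=0$ is obtained in Appendix C.

The rest of this section holds for all $T\ge0$. Since $0\le\Sigma_\omega\le8w(0)/M$, any solution obeys

$$(\kappa\omega^2+\mu')^{-1}\le G_\omega\le(\kappa\omega^2+\mu)^{-1},\tag{4.1}$$

with $\mu'$ independent of $T$ and $\kappa$.

Call a propagator *stable* if $M^2\ge4w(b)$. Call it a *subsolution* if it is stable, $M\ge\mu$, and $1/G_\omega\ge\kappa\omega^2+M+\Sigma_\omega[G]$. We need two properties of $\Sigma$.

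*Monotonicity.* If $G$ and $G'$ are stable and $G_\omega\le G'_\omega$ for all $\omega$, then

$$M+\Sigma_\omega[G]\ \ge\ M'+\Sigma_\omega[G'].\tag{4.2}$$

To prove this, put $\delta=G'-G$ and follow the segment $G+s\delta$, $0\le s\le1$. Along it $\dot D\ge0$, $\dot b-\dot D=2\delta(\tau)$, and $w(D)\ge w(b_s)$. Thus

$$\dot\Sigma_\omega=-2\int(1-\cos\omega\tau)\big\{[w(D)-w(b_s)]\dot D-2w(b_s)\delta(\tau)\big\}d\tau\ \le\ 4w(b_s)\Big(\frac1{M'}-\frac1M\Big),$$

where we dropped the nonpositive term $-4w(b_s)\delta_\omega$. By (B) and stability,

$$\int_0^1w(b_s)\,ds\le\int_0^1\frac{ds}{[(1-s)\ell(b)+s\ell(b')]^2}=\frac1{\ell(b)\ell(b')}\le\frac{MM'}4 .$$

Integration over $s$ gives (4.2).

*Scaling.* For $\lambda\ge1$, (B) implies

$$w(y/\lambda)\le\lambda^2w(y).\tag{4.3}$$

Writing $f'(D)-f'(b)=\int_D^bw$, we get $\Sigma_\omega[G/\lambda]\le\lambda\Sigma_\omega[G]$. Also, $G/\lambda$ is stable if $G$ is. So division by $\lambda$ takes a subsolution for $(\kappa,\mu)$ to a subsolution for $(\lambda\kappa,\lambda\mu)$.

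These properties yield a **comparison principle**: *if $G$ is a subsolution and $G^*$ solves (2.5), then $G_\omega\le G^*_\omega$ for all $\omega$.* The argument follows the usual pattern for sublinear monotone maps [16].

Suppose that $\lambda=\sup_\omega G_\omega/G^*_\omega>1$. By (4.1) the ratio has upper limit at most one at large $\omega$, so the supremum is attained. Put $G'=G/\lambda\le G^*$. Scaling and (4.2) give

$$1/G'_\omega\ \ge\ 1/G^*_\omega+(\lambda-1)\kappa\omega^2 .$$

The supremum is thus attained only at $\omega=0$. It follows that $M^*=M'=\lambda M>\mu$, and hence $M^{*2}=4w(b^*)$. But $b'<b^*$, so $4w(b')>M'^2$. This contradicts the stability of $G'$.

Uniqueness of the solution follows at once. From now on $G$ denotes this solution. For $\lambda>1$, comparison, scaling and (4.2) give

$$\frac{G_\omega(\kappa)}\lambda\le G_\omega(\lambda\kappa)\le\Big[\frac1{G_\omega(\kappa)}+(\lambda-1)\kappa\omega^2\Big]^{-1},\qquad\frac{G_\omega(\mu)}\lambda\le G_\omega(\lambda\mu)\le G_\omega(\mu).\tag{4.4}$$

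So $b$ decreases with $\kappa$, and its difference quotients are locally bounded away from zero and infinity. It is also continuous in $T$. For $T>0$ this follows from compactness and uniqueness, and at $T=0$ from Appendix C.

We can now derive the phase diagram. By (4.1), $b\to\infty$ as $\kappa\to0$, while $\lim_{\kappa\to\infty}b\le2T/\mu$. For $T<T_{cl}$, therefore, $b$ crosses $b_c$ at exactly one point $\kappa_c(T)$.

Conversely, suppose $b\le b_c$. Then $M=2/\ell(b)$, and concavity gives

$$b>\frac{2T}M=T\ell(b)\ge Tb\,\frac{\ell(b_c)}{b_c}=b\,\frac T{T_{cl}} .$$

This forces $T<T_{cl}$. The continuity of $\kappa_c$ and its divergence at $T_{cl}$ follow from the continuity and strict monotonicity of $b$.

The function $y/2+2f'(y)/\mu^2$ has zero slope and positive curvature at $y=b_c$. Together with (4.4), this gives the quadratic onset of $X-X_c$. Since $X$ will be identified with $2\partial_\mu F$, the transition is of third order.

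To prove (2.8), separate the linear part of $\Sigma$. With $r(\tau)=2[f'(D)-f'(b)]-4w(b)G(\tau)$, which satisfies $0\le r\le CG^2$, eq. (2.5) becomes

$$\frac1{G_\omega}+4w(b)G_\omega=\kappa\omega^2+M+\frac{4w(b)}M+\int(1-\cos\omega\tau)\,r(\tau)\,d\tau .\tag{4.5}$$

At $\kappa_c$ we have $M=\mu$ and $4w(b)=\mu^2$. Dropping $r$ gives $G_\omega\le e^{-\varphi}/\mu$, where $|\omega|=2\sqrt{\mu/\kappa_c}\,\sinh(\varphi/2)$. At $T=0$, therefore,

$$b_c\le\frac2{\pi\sqrt{\kappa_c\mu}}\int_0^\infty e^{-\varphi}\cosh\frac\varphi2\,d\varphi=\frac8{3\pi\sqrt{\kappa_c\mu}} .$$

This is (2.8). For the parameters of Ref. [5] ($\gamma=1/2$, $g=2\sqrt2$, $a_0=0.01$, $\mu=1$) we have $b_c=1.99$ and $\kappa_c(0)<0.182$. The numerical estimate given there is $0.17$.

## V. The free energy and replica-symmetry breaking

Let $T>0$. We first check that (2.6) is stationary at the solution.

The first three terms of $U$ have $b$-derivative $(M-\mu)/4+w(b)/M$, on either side of $b_c$. The last term has derivative $\frac T2[\Sigma_\omega-4w(b)/M]$ with respect to $G_\omega$. As $\partial b/\partial G_\omega=2T$, we obtain

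$$\partial U/\partial G_\omega=\tfrac T2\,[M-\mu+\Sigma_\omega]=\tfrac T2\,[1/G_\omega-K_\omega].$$

This cancels the derivative of the sum in (2.6). In addition, $\partial U/\partial\bar b=0$ at $\bar b=b_c$.

By (4.4) the solution is locally Lipschitz in $\kappa$ and $\mu$. By (4.1), $K_\omega G_\omega-1=O(\omega^{-2})$, so the sum can be differentiated term by term. Only the explicit dependence on the parameters survives:

$$\partial_\kappa F=-\frac T2\sum_\omega\Big(\frac1\kappa-\omega^2G_\omega\Big),\qquad\partial_\mu F=\frac{\bar b}4+\frac{f'(\bar b)}{\mu^2}.\tag{5.1}$$

The functions $F_N$ and $\tilde F_N$ are concave in $1/\kappa$ and locally bounded (Appendix A). Let $F_\infty(\kappa)$ be a locally uniform limit of $F_N$ along a subsequence. Wherever $F_\infty$ is differentiable, $\partial_\kappa\tilde F_N\to\partial_\kappa F_\infty$.

By (3.9), the true limiting propagator is a subsolution, so it lies below $G$. Applying Fatou's lemma to (3.5) and comparing with (5.1), we conclude that

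$$F_\infty-F\quad\text{is nonincreasing in }\kappa .\tag{5.2}$$

It remains to examine the two ends of the $\kappa$ axis.

As $\kappa\to0$ we have $b\to\infty$, so eventually $\bar b=b$ and $M=\mu$. Concavity gives $f(D)\ge Df(b)/b$, and hence

$$F-F_0\ \ge\ U=\frac12\int[f(D)-f(b)]\,d\tau\ \ge\ -\frac{f(b)}{\mu b}\to0 .$$

Jensen's inequality gives $F_N\le F_0$. Thus $\limsup_{\kappa\to0}(F_\infty-F)\le0$.

As $\kappa\to\infty$ the nonzero modes drop out by (4.1), and $D\to0$. The limiting values of $b$ and $M$ satisfy $b=2T/M$ and $M=\max\{\mu,2\sqrt{w(b)}\}$. With $\theta(y)=f(y)-yf'(y)$, we find

$$F-F_0\ \to\ F_{cl}=\frac T2\Big(\ln\frac M\mu-1\Big)+\frac{\mu\bar b}4-\frac{f'(\bar b)}\mu-\int_b^{\bar b}\!\sqrt w\,dy-\frac\beta2\theta(b).\tag{5.3}$$

The Golden–Symanzik inequality [17] bounds the quantum partition function by the classical one:

$${\rm Tr}\,e^{-\beta H}\le(\kappa/2\pi\beta)^{N/2}\int e^{-\beta(\mu x^2/2+V)}dx .$$

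In Appendix B we bound the classical integral by Guerra's method. The result is

$$F_N\ge T\ln(\beta\sqrt{\mu/\kappa})+F_{cl}.\tag{5.4}$$

The first term differs from $F_0$ by $o(1)$ as $\kappa\to\infty$. Thus $\liminf_{\kappa\to\infty}(F_\infty-F)\ge0$.

A nonincreasing function with these two limits vanishes identically, so $F_N\to F$. Since $F_N$ is concave in $\mu$, its derivative also converges. This proves (2.7) for $T>0$. The case $T=0$ is treated in Appendix C, which completes statements 1 and 2.

For the correlations (2.3), the locked value is

$$X_c=\frac{1+\gamma}{2\gamma}\Big(\frac{2\gamma g}{\mu^2}\Big)^{1/(1+\gamma)}-\frac{a_0}2 .$$

It coincides with the minimum of the replica-symmetric expression in Ref. [5].

We turn to statement 3. Replace $f$ by $f_\epsilon=f+\epsilon\psi$, where

$$\psi(y)=\int(1-e^{-sy})\chi(s)\,ds$$

and $\chi\ge0$ is continuous with compact support in $(0,\infty)$. For (2.3), $\eta$ has a positive continuous density. For $\gamma<1$, $\ell''$ is a negative multiple of a power of $a_0+y$, whereas the derivatives of $\psi$ decay exponentially. So $f_\epsilon$ satisfies (A) and (B) for small $\epsilon$ of either sign.

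We also have $w_\epsilon/w=1+O(\epsilon)$ uniformly, and $w(y/\lambda)\le\lambda^{1+\gamma}w(y)$. Therefore (4.3) holds with $w_\epsilon$ on either one of its sides, for some $\lambda=1+O(\epsilon)$. The scaling and comparison arguments then show that $G_\omega$ changes by a factor $1+O(\epsilon)$. By (2.5), $1/G_\omega$ changes by $O(\epsilon)$, uniformly in $\omega$.

We may thus use stationarity once more. At $\epsilon=0$,

$$\partial_\epsilon F=-\frac{\psi'(\bar b)}\mu+\frac12\int_b^{\bar b}\ell\,\psi''dy+\frac12\int d\tau\,[\psi(D)-\psi(b)]+\frac{\psi'(b)}M .$$

After an integration by parts this reads

$$\partial_\epsilon F=\frac\beta2\int\psi\,d(\mathcal Q-\mathcal P).\tag{5.5}$$

Here $\mathcal Q$ is the law of $D(\tau)$ for uniform $\tau$, and $\mathcal P$ is the law (2.9). The latter is a probability law because $T\ell'(b)\le T\ell(b)/b\le1$ in the glass.

At finite $N$, Gaussian integration by parts gives (5.5) with different laws. These are $\mathcal Q_N$, the averaged law of $|x(\tau)-x(0)|^2/N$ for uniform $\tau$, and $\mathcal P_N$, the averaged law of $\Delta$. No auxiliary oscillators are present here.

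For small $\epsilon_0>0$ we can write the potential as $V_1+\sqrt{\epsilon_0+\epsilon}\,V_2$ with independent Gaussian fields. Then $F_N$ is concave in $\sqrt{\epsilon_0+\epsilon}$, so $\partial_\epsilon F_N\to\partial_\epsilon F$.

The laws are tight by Appendix A, and the functions $\psi$ determine Laplace transforms. Any limit points therefore satisfy

$$\mathcal Q_\infty-\mathcal P_\infty=\mathcal Q-\mathcal P .$$

Since $G(\tau)>0$, the law $\mathcal Q$ lives on $[0,b)$, while $\mathcal P$ lives on $[b,\infty)$. Evaluating the identity on $[b,\infty)$ shows that $\mathcal P_\infty$ gives this set mass one and $\mathcal Q_\infty$ gives it mass zero. Hence $\mathcal P_\infty=\mathcal P$, which proves statement 3.

For $\gamma=1/2$, the values $T\ell'(b_c)$ and $T\ell'(b)$ are the two break points of the Parisi function in Ref. [5].

## VI. Concluding remarks

We have determined the large-$N$ free energy and phase diagram of the quantum particle for all correlations satisfying (A) and (B), including the ground state. The quantum fluctuations enter the glass phase only through the short-distance end $b$ of the replica hierarchy. At $T=0$ the glass disappears, in a third-order transition, when $\kappa$ falls to $\kappa_c(0)$.

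Several questions remain. We have shown that the boundary is a continuous graph $\kappa_c(T)$, but not that it is monotonic. The distribution (2.9) has been proved only for power laws with $\gamma<1$ at $T>0$. Short-range correlations, such as the case $\gamma=3/2$ of Ref. [5], are not solved here. For them the constraints (3.9) remain exact, but condition (B) fails and our comparison principle does not apply.

## Appendix A

Here we prove (3.1). Define

$$\tilde H=H+\sum_{j=1}^N\Big[-\frac j{2c_j}\nabla_{q_j}^2+\frac{c_j}2|q_j-x|^2\Big],\qquad c_j=u_j2^{-j}N^{-1/4},\quad u_j\in[1,2],$$

with $q_j\in\mathbb R^N$. Given the path $x$, the path $q_j$ is Gaussian with mean modes $jx_\omega/(\omega^2+j)$. Integrating it out gives a constant, which we drop, and adds $Nc_jO_j$ to the action, where

$$O_j=\frac1{2N}\sum_\omega\frac{\omega^2}{\omega^2+j}|x_\omega|^2 .$$

*Moments.* Let $\mathbb E_0$ be the Gaussian path average for $V=0$, with or without the oscillators. Put $W=\int V(x(\tau))\,d\tau$ and $Z=\mathbb E_0e^{-W}$. Let $\|x\|$ be the Hölder norm of exponent $1/4$.

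Fernique's theorem, applied to each component, gives $\mathbb E_0e^{2\delta\|x\|^2}\le e^{CN}$ for small $\delta>0$. Since $f(y)/y\to0$,

$$\mathbb EW^2\le2\beta N\int f(x(\tau)^2/N)\,d\tau\le\delta\|x\|^2+CN .$$

Thus $\mathbb E[Z\langle e^{\delta\|x\|^2}\rangle]\le e^{CN}$. On the other hand $\ln Z\ge-\mathbb E_0W$, which is a centered Gaussian of variance $O(N)$.

It follows that $0\le\mathbb E\ln Z\le CN$, and that all moments of $N^{-1}\ln\langle e^{\delta\|x\|^2}\rangle$ are bounded. Hence all moments of $\|x\|^2/N$ under $\mathbb E\langle\cdot\rangle$ are bounded. This has three consequences:

- $|\tilde F_N-F_N|\le CN^{-1/4}$, locally uniformly in $\kappa$.
- The kernels $Q(\tau,\tau')=x(\tau)\cdot x(\tau')/N$ are tight in the uniform topology.
- ${\rm Var}\ln Z\le CN$, by the Gaussian Poincaré inequality.

*Concentration.* We use the standard convexity argument [18]. The logarithm of the partition function is convex in $u_j$, with derivative $-2^{-j}N^{3/4}\langle O_j\rangle$. Integrating its second derivative gives

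$$\int_1^2\mathbb E\big\langle(O_j-\langle O_j\rangle)^2\big\rangle\,du_j\le C_jN^{-3/4}.$$

Bounding the first derivative by difference quotients of step $\delta$, and using the variance bound, gives

$$\int_1^2\mathbb E\big|\langle O_j\rangle-\mathbb E\langle O_j\rangle\big|\,du_j\le C_j(\delta+N^{-1/4}/\delta).$$

Take $\delta=N^{-1/8}$. At the given $\kappa$ we can then choose nonrandom $u_j$, depending on $N$, so that every fixed $O_j$ concentrates at its mean. These couplings are held fixed when we differentiate with respect to $\kappa$.

*Time translations.* For $A=q_j\cdot x/N$ we have

$$[A,[\tilde H,A]]=N^{-2}\big(q_j^2/\kappa+jx^2/c_j\big),$$

whose average is $O(N^{-3/4})$. By (3.2), $A_{\omega'}\to0$ in $L^2$ for $\omega'\ne0$. The same is true of its conditional mean given $x$.

Pass to a subsequence along which $Q$ converges in law. Let $Q_{\omega,\omega'}$ be the Fourier coefficients of the limit, corresponding to $x_\omega\cdot x_{\omega'}/N$. The limit is a continuous positive kernel, so $\sum_\omega|Q_{\omega,\omega'-\omega}|<\infty$. We have shown that, for all integers $j\ge1$,

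$$\sum_\omega\frac{\omega^2Q_{\omega,-\omega}}{\omega^2+j}\ \text{ is nonrandom},\qquad\sum_\omega\frac{Q_{\omega,\omega'-\omega}}{\omega^2+j}=0\quad(\omega'\ne0).$$

Both sums are bounded and analytic for ${\rm Re}\,j\ge1$, so their values at the integers determine them. We may therefore take residues.

The first relation shows that $G_\omega=Q_{\omega,-\omega}$ is nonrandom for $\omega\ne0$. The second shows that $a_\omega=Q_{\omega,\omega'-\omega}$ is odd in $\omega$. By symmetry $a_{\omega+\omega'}=a_{-\omega}=-a_\omega$, and summability forces $a_\omega=0$.

The limit kernel is thus a possibly random constant plus $T\sum_{\omega\ne0}G_\omega e^{-i\omega(\tau-\tau')}$. With the moment bounds, this gives (3.1).

## Appendix B

Here we prove (5.4), following Guerra [13]. Let $b$ and $M$ be the limiting values in (5.3).

If $b\ge b_c$, take $n=0$ and $d_0=b$. Otherwise take a partition $b_c=d_0>d_1>\dots>d_n=b$. Put $M_0=\mu$, $v_0=2f'(d_0)$, and for $1\le k\le n$

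$$M_k=\frac2{\ell(d_k)},\qquad v_k=2[f'(d_k)-f'(d_{k-1})],\qquad z_k=\frac{M_k-M_{k-1}}{\beta v_k}.$$

By Cauchy's mean value theorem, $z_k=T\ell'(\xi_k)$ for some $\xi_k\in(d_k,d_{k-1})$. By (B),

$$0<z_1\le\dots\le z_n\le T\ell(b)/b=1 .$$

Set $z_0=0$, $z_{n+1}=1$, and $p_k=z_{k+1}-z_k$.

Let $h_k$ be independent centered Gaussian vectors with variance $v_k$ per component. For $0\le t\le1$ define

$$Y_n=\ln\int_{|x|\le L}dx\,\exp\Big\{-\beta\Big[\frac{t\mu+(1-t)M}2x^2+\sqrt t\,V(x)+\sqrt{1-t}\sum_kh_k\cdot x\Big]\Big\},$$

$$Y_{k-1}=z_k^{-1}\ln\mathbb E_{h_k}e^{z_kY_k},\qquad\phi(t)=\mathbb EY_0/N .$$

Let $\langle\cdot\rangle_k$ denote the full average over two replicas that share $V,h_0,\dots,h_k$, the fields $h_i$ with $i\ge1$ being reweighted by $e^{z_i(Y_i-Y_{i-1})}$. Its one-replica marginal does not depend on $k$. Let $q$ be the mean of $x^2/N$ in this marginal. Gaussian integration by parts gives

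$$\phi'=\frac\beta2(M-\mu)q+\frac{\beta^2}2\sum_kp_k\langle f(\Delta)\rangle_k-\frac{\beta^2}2\Big[2f'(d_n)q-\sum_kp_kf'(d_k)\big(2q-\langle\Delta\rangle_k\big)\Big].$$

The terms in $q$ cancel, because

$$2f'(d_n)-2\sum_kp_kf'(d_k)=\sum_{k\ge1}z_kv_k=T(M-\mu).$$

Concavity of $f$ then yields $\phi'\le\frac{\beta^2}2\sum_kp_k\theta(d_k)$.

At $t=0$ we extend the integral to $\mathbb R^N$. Each Gaussian average over $h_k$ changes $M_k$ into $M_{k-1}$. Letting $L\to\infty$ at $t=1$, we obtain

$$\frac1N\mathbb E\ln\int e^{-\beta(\mu x^2/2+V)}dx\le\frac12\ln\frac{2\pi}{\beta M}+\frac{\beta f'(\bar b)}\mu+\sum_{k=1}^n\frac1{2z_k}\ln\frac{M_k}{M_{k-1}}+\frac{\beta^2}2\sum_{k=0}^np_k\theta(d_k).$$

As the partition is refined, the first sum tends to $\frac\beta2\int_b^{\bar b}\sqrt w\,dy$. Since $\theta'=yw$, the last term tends to

$$\frac{\beta^2}2\theta(b)+\frac\beta2\int_b^{\bar b}\frac{y\ell'}{\ell^2}\,dy=\frac{\beta^2}2\theta(b)+\frac\beta4(bM-\bar b\mu)+\frac\beta2\int_b^{\bar b}\!\sqrt w\,dy .$$

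With $bM=2T$, the bound becomes $\frac12\ln(2\pi/\beta\mu)-\beta F_{cl}$. This gives (5.4).

## Appendix C

Here we take the limit $T\to0$. The solutions of Sec. IV are uniformly bounded and equicontinuous, by (4.1). They decrease with $|\tau|$ and have integral at most $1/\mu$, so $G(\tau)\le1/(2\mu|\tau|)$.

Along a subsequence, $b$ and $M$ converge and $G(\tau)$ converges locally uniformly. The bound $r\le CG^2$ then shows that $r$ converges in $L^1$.

By stability, the left side of (4.5) is strictly decreasing in $G_\omega\in(0,1/M]$. So $G_\omega$ converges locally uniformly to a continuous function of $\omega$, equal to $1/M$ at $\omega=0$. By (4.1) this function is the Fourier transform of the limit of $G(\tau)$. Thus no weight escapes to infinite times, and the limit solves (2.5) at $T=0$.

By uniqueness the whole family converges. The integrand in $U$ is $O(G^2)$ and the summand in (2.6) is $O(\omega^{-4})$. Hence $F$ converges to its $T=0$ expression, and the formula for $\partial_\mu F$ in (5.1) persists.

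Finally, $F_N(T)$ is concave and nonincreasing in $T$. For $T\le1$,

$$0\le F_N(0)-F_N(T)\le T\,[F_N(0)-F_N(1)]\le CT,$$

where we used the trial-state bound $F_N(0)\le\frac12\sqrt{\mu/\kappa}$. The limits $N\to\infty$ and $T\to0$ therefore commute. Concavity in $\mu$ gives the convergence of $X_N$ in the ground state.
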